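\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand\bR{\mathbb{R}}
\newcommand\bS{\mathbb{S}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\cF{\mathcal{F}}

\begin{document}

\title[It\^o equations with drift in $L_{p,q}$]
{On Krylov's existence theorem for It\^o equations
with drift in $L_{p,q}$: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short self-contained proof of Krylov's theorem on the
existence and stability of weak solutions of It\^o equations whose
diffusion is measurable, bounded, and uniformly nondegenerate and whose
drift is in the mixed-norm space $L_{p,q}$, $d/p+1/q=1$. The underlying
estimate of occupation times comes from an explicit finite sequence of
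convex envelopes. No partial differential equation is solved and no
estimate of Aleksandrov type is quoted. The proof also gives tightness
without the restriction $p\geq q$.
\end{abstract}

\maketitle

\section{Introduction}

Let $d\geq2$ be an integer and let $p,q\in(1,\infty)$ be related by
\begin{equation}\label{pq}
\frac dp+\frac1q=1.
\end{equation}
This note concerns the It\^o equation
\begin{equation}\label{sde}
x_t=x^{(0)}+\int_0^t\sigma(t^{(0)}+s,x_s)\,dw_s
+\int_0^t b(t^{(0)}+s,x_s)\,ds
\end{equation}
in $\bR^d$. The matrix $\sigma$ is Borel, symmetric, bounded, and
uniformly nondegenerate. The drift belongs to the space $L_{p,q}$ of
Borel functions on $\bR^{d+1}$ with finite norm
\begin{equation}\label{norm}
\|f\|_{p,q}=
\begin{cases}
\Big(\int_{\bR}\big(\int_{\bR^d}|f|^p\,dx\big)^{q/p}dt\Big)^{1/q},
& p\geq q,\\[6pt]
\Big(\int_{\bR^d}\big(\int_{\bR}|f|^q\,dt\big)^{p/q}dx\Big)^{1/p},
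& p\leq q.
\end{cases}
\end{equation}
N.V. Krylov \cite[Theorem 3.1]{Kr20} proved that \eqref{sde} has a weak
solution and that solutions of approximating equations converge to a
solution along a subsequence. For $p=q=d+1$ the existence goes back to
Gy\"ongy and Mart\'inez \cite{GM}. Our purpose is to prove Krylov's
theorem, stated below as Theorem \ref{main}, by elementary means.

The difficulty lies in bounding $E\int_0^Tf(t,x_t)\,dt$ by
$\|f\|_{p,q}$. The argument of \cite{Kr20} starts from two existence
theorems from the theory of equations of Monge--Amp\`ere type
\cite[Theorems 2.2.3 and 2.2.4]{Kr18}. They yield a parabolic
$L_{d+1}$-estimate and an elliptic $L_d$-estimate, from which the mixed
norms are reached by the interpolation of A.I. Nazarov \cite{Na}. The
same route is taken in Chapter 1 of the recent book \cite{Kr26}, on which
the local version \cite{Kr26b} relies. L. Galeati \cite{Ga} found a
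different approach, based on a partial Zvonkin transform, but it
requires $d/p+1/q<1$ and $\sigma$ uniformly continuous in $x$.

Here the two existence theorems, the two estimates, and the interpolation
are all replaced by Lemmas \ref{convex} and \ref{step}, whose proofs use
little more than supporting planes and Jensen's inequality. The point is
that, when the noise is uniformly nondegenerate, a function that is
convex in $x$ and increasing in $t$ needs to be tested against only one
process, and this process can be the simple random walk. For the random
walk a suitable function is given by a backward recursion. Unlike the
estimates of \cite{Kr20}, ours do not cover degenerate diffusions, which
do not occur in the theorem. The passage to the limit also becomes
shorter, because we have tightness in the space of continuous functions
for all $p,q$.

Several of the ideas are old. Monotone sequences of convex functions were
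brought into the subject by Krylov \cite{Kr76}. Measuring the set of
slopes of supporting planes is the method of A.D. Aleksandrov \cite{Al};
see \cite{NU}, \cite{Ts} for its parabolic form and \cite{Ca}, \cite{Sa}
for the use of paraboloids. Bounding that set by second differences is
familiar from the discrete maximum principles of Kuo and Trudinger
\cite{KT90}, \cite{KT93}, which are the closest relatives of Lemma
\ref{convex}. Lemma \ref{step} is a crude comparison of expectations of
convex functions, in the spirit of Hajek \cite{Ha}. Theorem
\ref{estimate} and Corollary \ref{solutions} are special cases of results
of \cite{Kr20}. From that paper we also take the absorption of the drift
and its splitting into a bounded part and a small part. The compactness
method is that of Skorokhod \cite{Sk} and Stroock and Varadhan \cite{SV}.
What appears to be new is the proof of Theorem \ref{estimate}: the
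recursion, the double sum that produces both norms \eqref{norm} directly,
and the transfer from the lattice to It\^o processes. In \cite{Zh} a
discrete-time estimate is obtained in the opposite way, from the
continuous one.

We denote by $e_1,\dots,e_d$ the standard basis of $\bR^d$, by
$[x]\in\bZ^d$ the coordinatewise integer part of $x$, and by $|\Gamma|$
the volume of $\Gamma\subset\bR^d$. The set $C_0$ of continuous compactly
supported functions on $\bR^{d+1}$ and its subset $C_0^\infty$ are dense
in $L_{p,q}$, since $p,q<\infty$. We fix $\delta\in(0,1)$ and write
$\bS_\delta$ for the convex set of symmetric $d\times d$ matrices with
eigenvalues in $[\delta,\delta^{-1}]$. Constants $N$ may change from line
to line.

\section{An existence and stability theorem}

Let $\sigma:\bR^{d+1}\to\bS_\delta$ and $b:\bR^{d+1}\to\bR^d$ be Borel,
with $\|b\|_{p,q}<\infty$. A \emph{solution} of \eqref{sde} is a
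continuous adapted process $x_t$ on some filtered probability space,
together with a $d$-dimensional Wiener process $w_t$ relative to the
filtration, such that almost surely, for all $t\geq0$, the last integral
in \eqref{sde} converges absolutely and \eqref{sde} holds. Filtrations
are taken to be complete.

\begin{theorem}\label{main}
(i) Equation \eqref{sde} has a solution for every
$(t^{(0)},x^{(0)})\in\bR^{d+1}$.

(ii) Let $\sigma^n:\bR^{d+1}\to\bS_\delta$ and $b^n:\bR^{d+1}\to\bR^d$,
$n\geq1$, be Borel, and let
$$
\sigma^n\to\sigma\ \text{(a.e.)},\qquad \|b^n-b\|_{p,q}\to0,\qquad
(t^{(n)},x^{(n)})\to(t^{(0)},x^{(0)}).
$$
For each $n$ let $x^n_t$ be a solution, on its own probability space, of
\eqref{sde} with $\sigma^n,b^n,t^{(n)},x^{(n)}$ in place of
$\sigma,b,t^{(0)},x^{(0)}$. Then the laws of $x^n_\cdot$ on
$C([0,\infty),\bR^d)$ are tight, and each of their weak limit points is
the law of a solution of \eqref{sde}. In particular, along a subsequence
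the finite-dimensional distributions of $x^n_\cdot$ converge to those of
a solution of \eqref{sde}.
\end{theorem}

In \cite{Kr20} tightness is asserted only for $p\geq q$. We prove the
theorem in Section \ref{proof}, using from Sections \ref{envelopes} and
\ref{distributions} only Corollary \ref{solutions}. The case $d/p+1/q<1$
is covered by Remark \ref{strict}.

\section{A sequence of convex functions}\label{envelopes}

For a function $v$ on $\bR^d$ put
$$
Av(z)=\frac1{2d}\sum_{i=1}^d\big(v(z+e_i)+v(z-e_i)\big).
$$
Then $Av=v$ if $v$ is affine and $Av\geq v$ if $v$ is convex.

Fix $n\geq1$ and numbers $F_k(z)\geq0$, $k=0,\dots,n-1$, $z\in\bZ^d$,
only finitely many of which are nonzero. Define $\|F\|_{p,q}$ by
\eqref{norm}, with sums over $k$ and $z$ in place of the integrals in $t$
and $x$.

\begin{lemma}\label{convex}
There exist convex functions $v_0\leq v_1\leq\dots\leq v_n=|x|^2/2$ on
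$\bR^d$ and a number $K\geq0$ such that

(i) $Av_{k+1}-v_k\geq F_k$ on $\bZ^d$ for $k<n$;

(ii) the functions $g_k:=v_n-v_k$ take values in $[0,K]$ and are
Lipschitz continuous with constant $\sqrt{2K}$;

(iii) $K^{1-d/(2p)}\leq N(d)\|F\|_{p,q}$.
\end{lemma}

Proof. Given $v_{k+1}$, let $v_k$ be the supremum of all affine functions
$\ell$ such that
\begin{equation}\label{rule}
\ell\leq v_{k+1}\quad\text{on }\bR^d,\qquad
\ell\leq Av_{k+1}-F_k\quad\text{on }\bZ^d.
\end{equation}
Since $Av_{k+1}\geq v_{k+1}$, any affine minorant of $v_{k+1}$ satisfies
\eqref{rule} after being lowered by $\max F_k$. Hence
$v_{k+1}-\max F_k\leq v_k\leq v_{k+1}$. Thus $v_k$ is finite and convex,
(i) holds, and $0\leq g_k\leq K:=\sup g_0<\infty$.

If $v_k$ has gradient $y$ at a point $x$, then
$$
|y|^2/2\geq v_k(y)\geq v_k(x)+y\cdot(y-x)\geq|x|^2/2-K+y\cdot(y-x),
$$
that is, $|x-y|^2\leq2K$. Here $x-y$ is the gradient of the locally
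Lipschitz function $g_k$, and (ii) follows.

In (iii) we may assume that $K>0$. The highest affine minorant of $v_k$
with slope $y$ is
$$
\ell_{k,y}(x)=x\cdot y-u_k(y),\qquad\text{where}\quad
u_k(y)=\sup_x\big(x\cdot y-v_k(x)\big).
$$
The functions $u_0\geq\dots\geq u_n=|y|^2/2$ are finite and convex, hence
continuous. Take $x_*$ with $g_0(x_*)\geq3K/4$ and let $G$ be the ball of
radius $\sqrt K$ centered at $x_*$. For $y\in G$,
\begin{equation}\label{lower}
u_0(y)-u_n(y)\geq x_*\cdot y-v_0(x_*)-|y|^2/2
=g_0(x_*)-|y-x_*|^2/2\geq K/4.
\end{equation}

Next we bound the increments $u_k-u_{k+1}$ from above. If
$u_k(y)>u_{k+1}(y)$, then there is $z\in\bZ^d$ such that
\begin{equation}\label{contact}
\ell_{k,y}(z)=v_k(z)=Av_{k+1}(z)-F_k(z).
\end{equation}
Indeed, both relations always hold with $\leq$ in place of $=$. If there
were no such $z$, then for small $c>0$ the function $\ell_{k,y}+c$ would
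satisfy the second condition in \eqref{rule} at the finitely many points
where $F_k>0$. It would also lie below
$\ell_{k+1,y}\leq v_{k+1}\leq Av_{k+1}$, and so satisfy all of
\eqref{rule}. This would give $\ell_{k,y}+c\leq v_k$, contrary to the
definition of $\ell_{k,y}$.

Enumerating $\bZ^d$ and taking the first suitable $z$, we split
$G\cap\{u_k>u_{k+1}\}$ into disjoint Borel sets $\Gamma_k(z)$,
$z\in\bZ^d$, such that \eqref{contact} holds for $y\in\Gamma_k(z)$. For
these $y$,
\begin{equation}\label{height}
u_k(y)-u_{k+1}(y)=\ell_{k+1,y}(z)-\ell_{k,y}(z)
\leq v_{k+1}(z)-v_k(z)\leq F_k(z).
\end{equation}
Moreover, the inequality $\ell_{k,y}\leq v_{k+1}$ at the points
$z\pm e_i$ reads
$$
v_k(z)-v_{k+1}(z-e_i)\leq y^i\leq v_{k+1}(z+e_i)-v_k(z).
$$
So a nonempty $\Gamma_k(z)$ lies in a box whose $d$ side lengths add up
to $2d(Av_{k+1}(z)-v_k(z))=2dF_k(z)$. By the inequality of arithmetic and
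geometric means,
\begin{equation}\label{volume}
|\Gamma_k(z)|\leq(2F_k(z))^d.
\end{equation}

Now put
$$
\alpha_k(z)=\frac{v_{k+1}(z)-v_k(z)}K,\qquad
\beta_k(z)=\frac{|\Gamma_k(z)|}{|G|},\qquad
H=\alpha^{1/q}\beta^{1/p}.
$$
Then $\sum_k\alpha_k(z)\leq1$ for each $z$ and $\sum_z\beta_k(z)\leq1$
for each $k$. Averaging \eqref{lower} over $G$ and using \eqref{height},
we get
$$
\frac14\leq\frac1{K|G|}\sum_k\int_G(u_k-u_{k+1})\,dy
\leq\sum_{k,z}\alpha_k(z)\beta_k(z).
$$
Jensen's inequality, with weights $\beta$ in the first line and $\alpha$
in the second, gives
\begin{align*}
\sum_z\alpha\beta&\leq\Big(\sum_z\alpha^{p/q}\beta\Big)^{q/p}
=\Big(\sum_zH^p\Big)^{q/p}\qquad\text{if }p\geq q,\\
\sum_k\alpha\beta&\leq\Big(\sum_k\alpha\beta^{q/p}\Big)^{p/q}
=\Big(\sum_kH^q\Big)^{p/q}\qquad\text{if }p\leq q.
\end{align*}
Summing over the remaining index, we find
$\|H\|_{p,q}^{p\wedge q}\geq1/4$, and hence $\|H\|_{p,q}\geq1/4$. On the
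other hand, $H_k(z)=0$ if $\Gamma_k(z)$ is empty, so \eqref{height},
\eqref{volume}, and \eqref{pq} show that everywhere
$$
H\leq\frac{F^{1/q}(2F)^{d/p}}{K^{1/q}|G|^{1/p}}
\leq\frac{N(d)F}{K^{1/q+d/(2p)}}=\frac{N(d)F}{K^{1-d/(2p)}}.
$$
These two bounds for $H$ yield (iii). \qed

\section{Estimates of the distributions of It\^o processes}
\label{distributions}

Assertion (i) of Lemma \ref{convex} concerns one step of the simple
random walk. Convexity extends it to any centered step that is
sufficiently spread in all directions.

\begin{lemma}\label{step}
Let $\xi$ be a square integrable random vector such that
\begin{equation}\label{spread}
E\xi=0,\qquad E|y\cdot\xi|\geq4d|y|\quad\text{for all }y\in\bR^d.
\end{equation}
Then, with $g_k$ from Lemma \ref{convex}, for all $k<n$ and $x\in\bR^d$,
$$
F_k([x])\leq E|\xi|^2+2g_k(x)-2Eg_{k+1}(x+\xi).
$$
\end{lemma}

Proof. We first show that any convex $\phi\geq0$ on $\bR^d$ satisfies
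\begin{equation}\label{compare}
\phi(\eta)\leq2E\phi(\xi)\qquad\text{for }|\eta|\leq2d.
\end{equation}
Let $x\mapsto c+y\cdot x$ support $\phi$ at $\eta$, and put
$\zeta=c+y\cdot\xi$. Then $\phi(\xi)\geq\zeta^+$, $E\zeta=c$, and
$4d|y|\leq E|\zeta-E\zeta|\leq2E|\zeta|$. Therefore
$$
2E\phi(\xi)\geq E\zeta+E|\zeta|\geq c+2d|y|\geq\phi(\eta).
$$

Now let the affine function $\ell$ support $v_k$ at $x$, and apply
\eqref{compare} to $\phi=(v_{k+1}-\ell)(x+\cdot)\geq0$. For $z=[x]$ we
have $|z\pm e_i-x|\leq2d$, so that
$$
F_k(z)\leq Av_{k+1}(z)-v_k(z)\leq A(v_{k+1}-\ell)(z)
\leq2E\phi(\xi)=2Ev_{k+1}(x+\xi)-2v_k(x).
$$
It remains to substitute $v_j=|\cdot|^2/2-g_j$. \qed

\begin{remark}\label{borel}
If $\mu$ is a finite Borel measure on $\bR^{d+1}$ and
$\int f\,d\mu\leq N\|f\|_{p,q}$ for all nonnegative $f\in C_0$, then the
same is true for all Borel $f\geq0$. Indeed, a bounded Borel $f\geq0$
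with compact support is the limit, almost everywhere for the sum of $\mu$
and Lebesgue measure, of uniformly bounded nonnegative functions from
$C_0$ supported in one ball. Dominated convergence takes care of such
$f$, and monotone convergence of the rest.
\end{remark}

\begin{theorem}\label{estimate}
Let $(w_t,\cF_t)$ be a $d$-dimensional Wiener process, let $\sigma_t$ and
$b_t$ be progressively measurable with values in $\bS_\delta$ and
$\bR^d$, and let $x_0\in\bR^d$, $T\in(0,\infty)$. Suppose that
$B:=E\int_0^T|b_t|\,dt<\infty$ and put
$$
x_t=x_0+\int_0^t\sigma_s\,dw_s+\int_0^tb_s\,ds,\qquad t\leq T.
$$
Then for every Borel $f\geq0$
\begin{equation}\label{occupation}
E\int_0^Tf(t,x_t)\,dt\leq N(d,\delta)(T+B^2)^{d/(2p)}\|f\|_{p,q}.
\end{equation}
\end{theorem}

Proof. For $|y|=1$ and $\zeta_h=y\cdot\int_t^{t+h}\sigma_s\,dw_s$,
It\^o's formula gives
\begin{equation}\label{moments}
\begin{gathered}
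\delta^2h\leq E(\zeta_h^2\mid\cF_t)\leq\delta^{-2}h,\\
E(\zeta_h^4\mid\cF_t)\leq6\delta^{-2}\int_0^hE(\zeta_s^2\mid\cF_t)\,ds
\leq3\delta^{-4}h^2.
\end{gathered}
\end{equation}
By H\"older's inequality $(E\zeta^2)^3\leq(E|\zeta|)^2E\zeta^4$, applied
conditionally, it follows that
$E(|\zeta_h|\mid\cF_t)\geq\delta^5\sqrt h/2$.

Take $n\geq1$ and put
$$
h=T/n,\qquad\varepsilon=\delta^5\sqrt h/(8d),\qquad
X_k=x_{kh}/\varepsilon,\qquad R=(T+B^2)/\varepsilon^2.
$$
Write $X_{k+1}=X_k+\xi_k+\eta_k$, where $\varepsilon\xi_k$ and
$\varepsilon\eta_k$ are the integrals of $\sigma_s\,dw_s$ and $b_s\,ds$
over $[kh,(k+1)h]$. By the choice of $\varepsilon$, the conditional law
of $\xi_k$ given $\cF_{kh}$ almost surely satisfies \eqref{spread} (for
rational $y$, and then for all $y$ by continuity). So for any $F$ as in
Section \ref{envelopes}, Lemma \ref{step} and Lemma \ref{convex} (ii)
give
$$
EF_k([X_k])\leq E|\xi_k|^2+2Eg_k(X_k)-2Eg_{k+1}(X_{k+1})
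+2\sqrt{2K}\,E|\eta_k|.
$$
Since $g_0\leq K$ and $g_n=0$, summation yields
$$
E\sum_{k<n}F_k([X_k])\leq\frac{Td}{\delta^2\varepsilon^2}+2K
+2\sqrt{2K}\,\frac B\varepsilon\leq4K+d\delta^{-2}R.
$$
If $\|F\|_{p,q}=R^{1-d/(2p)}$, then $K\leq N(d)R$ by Lemma \ref{convex}
(iii), because $1-d/(2p)>1/2$. For such $F$, and then for all $F$ by
homogeneity, we obtain
\begin{equation}\label{discrete}
E\sum_{k<n}F_k([X_k])\leq N(d,\delta)R^{d/(2p)}\|F\|_{p,q}.
\end{equation}

By Remark \ref{borel} it suffices to prove \eqref{occupation} for
$f\in C_0$. Take $F_k(z)=f(kh,\varepsilon z)$ and multiply
\eqref{discrete} by $h=h^{d/p}h^{1/q}$ to get
$$
E\sum_{k<n}hf\big(kh,\varepsilon[x_{kh}/\varepsilon]\big)
\leq N\Big(\frac h{\varepsilon^2}\Big)^{d/p}(T+B^2)^{d/(2p)}\,
h^{1/q}\varepsilon^{d/p}\|F\|_{p,q}.
$$
Here $(h/\varepsilon^2)^{d/p}\leq64d^2\delta^{-10}$. Both sides contain
Riemann sums. As $n\to\infty$, the left-hand side tends to
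$E\int_0^Tf(t,x_t)\,dt$ by bounded convergence, and
$h^{1/q}\varepsilon^{d/p}\|F\|_{p,q}$ tends to $\|fI_{0<t<T}\|_{p,q}$.
\qed

\begin{corollary}\label{solutions}
If $\|b\|_{p,q}\leq M$ and $x_t$ is a solution of \eqref{sde}, then for
every $T\in(0,\infty)$ and Borel $f\geq0$
\begin{equation}\label{key}
E\int_0^Tf(t,x_t)\,dt\leq N(d,\delta,p,q,T,M)\|f\|_{p,q}.
\end{equation}
\end{corollary}

Proof. Shifting the coefficients in time, we may assume that $t^{(0)}=0$.
Let
$$
\gamma_j=\inf\Big\{t:\int_0^t|b(s,x_s)|\,ds\geq j\Big\},\qquad
B_j=E\int_0^{T\wedge\gamma_j}|b(t,x_t)|\,dt\leq j.
$$
The process in Theorem \ref{estimate} with $x_0=x^{(0)}$,
$\sigma_t=\sigma(t,x_t)$, and $b_t=b(t,x_t)I_{t<\gamma_j}$ coincides with
our solution up to time $\gamma_j$. Taking $f=|b|$ there, we find
$$
B_j\leq N(T+B_j^2)^{d/(2p)}M.
$$
Since $B_j<\infty$ and $d/p<1$, this bounds $B_j$ by a constant
independent of $j$. As $\gamma_j\uparrow\infty$, the same constant bounds
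$E\int_0^T|b(t,x_t)|\,dt$. Now apply Theorem \ref{estimate} to the
solution itself. \qed

\begin{remark}\label{strict}
Corollary \ref{solutions} remains true if $p,q\in(1,\infty)$ and
$d/p+1/q<1$. Indeed, define $r<q$ by $d/p+1/r=1$. By Minkowski's
inequality the norm \eqref{norm} is always the larger of the two iterated
norms, so H\"older's inequality in $t$ gives
$\|fI_{0<t<T}\|_{p,r}\leq T^{1/r-1/q}\|f\|_{p,q}$. Hence
\eqref{occupation} holds with the extra factor $T^{1/r-1/q}$, and the
proof of the corollary is unchanged. The next section uses \eqref{pq}
only through the corollary, so Theorem \ref{main} holds for these $p,q$
as well.
\end{remark}

\section{Proof of Theorem \protect\ref{main}}\label{proof}

We use the following textbook facts (see \cite{Bi}, \cite{KS}).

(a) The laws of continuous processes $y^n_t$ with $y^n_0=0$ are tight if
$E|y^n_t-y^n_s|^4\leq N|t-s|^2$ for all $n,s,t$. They are also tight if,
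for every $T$,
$$
\lim_{h\downarrow0}\limsup_{n\to\infty}E\,\omega_{T,h}(y^n)=0,
\quad\text{where}\quad
\omega_{T,h}(y)=\sup_{s,t\leq T,\ |t-s|\leq h}|y_t-y_s|.
$$

(b) (Prokhorov, Skorokhod) A tight sequence of laws on a Polish space has
a weakly convergent subsequence. A weakly convergent sequence of laws can
be realized by almost surely convergent random elements on one
probability space.

(c) (L\'evy) A continuous local martingale $w_t$ with $w_0=0$ and
$\langle w^i,w^j\rangle_t=\delta^{ij}t$ is a Wiener process relative to
the given filtration.

(d) (It\^o) Equation \eqref{sde} has a solution if its coefficients are
bounded and Lipschitz continuous.

\smallskip
Assertion (i) follows from (ii) and (d): take mollifications of $\sigma$
for $\sigma^n$ and take $b^n\in C_0^\infty$ converging to $b$ in
$L_{p,q}$.

To prove (ii), put $a^n=(\sigma^n)^2$ and $a=\sigma^2$. By dominated
convergence,
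\begin{equation}\label{conv}
\|b^n-b\|_{p,q}+\|(a^n-a)I_Q\|_{p,q}\to0
\quad\text{for all bounded Borel }Q\subset\bR^{d+1}.
\end{equation}
We need nothing else about the convergence of the coefficients. Shifts in
time are isometries of $L_{p,q}$, and they are strongly continuous
because $C_0$ is dense. So \eqref{conv} survives if we shift
$\sigma^n,b^n$ by $t^{(n)}$ and $\sigma,b$ by $t^{(0)}$, and we may
assume that $t^{(n)}=t^{(0)}=0$. Dropping finitely many terms if
necessary, we have $\sup_n\|b^n\|_{p,q}<\infty$. Then all $x^n_t$ satisfy
\eqref{key} with a constant independent of $n$.

\smallskip
\emph{Tightness.} Write $x^n_t=x^{(n)}+m^n_t+y^n_t$, where $m^n_t$ is the
stochastic integral and $y^n_t=\int_0^tb^n(s,x^n_s)\,ds$. The laws of
$m^n_\cdot$ are tight by \eqref{moments} and (a). For any $\bR^d$-valued
$\phi\in C_0$, estimate \eqref{key} with $f=|b^n-\phi|$ gives
$$
E\,\omega_{T,h}(y^n)\leq h\sup|\phi|+N\|b^n-\phi\|_{p,q}.
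$$
Let $n\to\infty$, then $h\downarrow0$, and then $\phi\to b$ in $L_{p,q}$.
By (a) the laws of $y^n_\cdot$ are tight, and hence so are those of
$(x^n_\cdot,m^n_\cdot)$.

\smallskip
\emph{Passage to the limit.} Take any subsequence along which the laws of
$x^n_\cdot$ converge. By (b), after passing to a further subsequence and
changing the probability space, we may assume that almost surely
$(x^n_t,m^n_t)$ converges locally uniformly to a continuous process
$(x_t,m_t)$. The following properties depend only on the law of
$(x^n_\cdot,m^n_\cdot)$ and are therefore preserved: estimate
\eqref{key}, the bound $E|m^n_t|^4\leq Nt^2$, the identity
\begin{equation}\label{identity}
x^n_t=x^{(n)}+m^n_t+\int_0^tb^n(s,x^n_s)\,ds,
\end{equation}
and the fact that
$$
M^n_t:=\Big(m^n_t,\ m^n_t(m^n_t)^*-\int_0^ta^n(s,x^n_s)\,ds\Big)
$$
is a martingale in the filtration generated by $(x^n,m^n)$. The limit
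$x_t$ also satisfies \eqref{key}, first for $f\in C_0$ and then, by
Remark \ref{borel}, for all Borel $f\geq0$. In particular,
$\int_0^T|b(t,x_t)|\,dt<\infty$ (a.s.).

If $f^n\to f$ in $L_{p,q}$, then
\begin{equation}\label{integrals}
\int_0^T|f^n(t,x^n_t)-f(t,x_t)|\,dt\to0\quad\text{in probability}.
\end{equation}
Indeed, for $\phi\in C_0$ the expectation of this integral is at most
$$
N\|f^n-\phi\|_{p,q}+E\int_0^T|\phi(t,x^n_t)-\phi(t,x_t)|\,dt
+N\|\phi-f\|_{p,q}.
$$
This tends to $2N\|f-\phi\|_{p,q}$, which can be made arbitrarily small.
By \eqref{conv}, we can apply \eqref{integrals} to $b^n$ and to $a^nI_Q$
with $Q=[0,T]\times\{|x|\leq\rho\}$. The factor $I_Q$ can then be dropped
by letting $\rho\to\infty$, since $\sup_n\sup_{t\leq T}|x^n_t|<\infty$
(a.s.).

Thus \eqref{identity} implies that almost surely, for all $t$,
\begin{equation}\label{limit}
x_t=x^{(0)}+m_t+\int_0^tb(s,x_s)\,ds.
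\end{equation}
Also, $M^n_t$ converges to
$M_t:=\big(m_t,\ m_tm_t^*-\int_0^ta(s,x_s)\,ds\big)$ in probability and,
being bounded in $L_2(\Omega)$, in $L_1(\Omega)$. For $s\leq t$ and any
bounded continuous function $\Phi$ on the path space we can therefore
pass to the limit in
$$
E\,(M^n_t-M^n_s)\,\Phi(x^n_{\cdot\wedge s},m^n_{\cdot\wedge s})=0.
$$
Hence $M_t$ is a martingale in the augmented filtration generated by
$(x,m)$. In other words, $m_t$ is a continuous martingale with $m_0=0$
and $d\langle m^i,m^j\rangle_t=a^{ij}(t,x_t)\,dt$. By (c),
$$
w_t:=\int_0^t\sigma^{-1}(s,x_s)\,dm_s
$$
is a Wiener process relative to this filtration. Since
$m_t=\int_0^t\sigma(s,x_s)\,dw_s$, equation \eqref{limit} is \eqref{sde}.
\qed

\end{document}
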